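\documentclass[onecolumn,11pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ntr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ox}{\otimes}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\Cc}{\mathsf{C}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\Rsum}{R_{\mathrm{sum}}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\allowdisplaybreaks

\begin{document}

\title{Faithful Simulation of Distributed Quantum Measurements: Optimal Rates for Separable Sources and Gains from Entanglement}
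\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alice and Bob hold the two halves of many copies of a bipartite state. They send classical messages to Eve, who must reproduce the outcomes of a given measurement together with their correlation with a purifying reference. Atif, Heidari and Pradhan gave a single-letter inner bound on the rates needed. We enlarge this bound by showing that a block measurement can stand in for the target as soon as its averaged one- and two-letter marginals are correct. For a fixed noisy measurement of one qubit of a full-rank isotropic state, the resulting sum rate tends to zero with the noise in the state, while the earlier unstructured and coset-code bounds stay above a positive constant at every block length. We then prove a converse. For every full-rank separable state and every product measurement, the sum rate of Atif, Heidari and Pradhan is optimal. If the local measurements have rank one, their entire region of communication and common randomness rates is optimal.
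\end{abstract}

\section{Introduction}

The outcome of a quantum measurement is partly information about the system and partly noise. Winter's measurement compression theorem \cite{winter} separates the two: it finds the communication and common randomness that allow a remote party to reproduce the outcomes. Wilde et al.\ \cite{wilde} treated receivers with private randomness or quantum side information.

Atif, Heidari and Pradhan \cite{ahp} introduced the distributed problem, in which two senders measure the halves of a state $\rho_{AB}$. Their main theorem is an inner bound of Berger--Tung type. For local measurements with outcomes $U,V$ and a reference $R$, its sum rate is
\begin{equation}\label{eq:BT}
I(U;RB)+I(V;RA)-I(U;V).
\end{equation}
Atif and Pradhan \cite{ap} used coset codes to do better when Eve wants only a sum of the outcomes. Padakandla \cite{pad} and Bernard and Padakandla \cite{bp1,bp2} gave one-shot versions and extensions to instruments and side information. All of these are inner bounds, and all start from an exact decomposition of the target into local measurements and classical processing. Matching converses are known for independent inputs \cite{kurri,nsb}. The distributed problem is described as open in \cite{bp2}.

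In this work we ask whether \eqref{eq:BT} is optimal for product measurements. For singular states it can fail for simple reasons (Remark~\ref{rem:rank}), so the question concerns states of full rank. The answer is yes for separable states and, in general, no for entangled ones. Our contributions are as follows.
\begin{itemize}
\item We give an inner bound that needs no exact decomposition at the block level. It suffices to match the averaged one- and two-letter marginals of the target (Theorem~\ref{thm:inner}). Block length one recovers the earlier bounds.
\item We show that the improvement is unbounded, already for two qubits. For a Bell state mixed with white noise of weight $\delta$, a fixed noisy measurement on Alice's qubit can be simulated at rate $O(\delta^{1/5})$ (Theorem~\ref{thm:ent}). The bounds of \cite{ahp,ap} require a constant rate, even when applied to blocks (Proposition~\ref{prop:old}).
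\item We prove an outer bound (Theorem~\ref{thm:outer}) which shows that \eqref{eq:BT} is the optimal sum rate for all full-rank separable states and all product measurements. For rank-one measurements we determine the whole rate region (Theorem~\ref{thm:region}). This is a Slepian--Wolf theorem for measurements.
\end{itemize}

Several ideas are borrowed. Optimality for separable states, proved through an extension of the source, has a precedent in the distributed compression theorem of Abeyesinghe, Devetak, Hayden and Winter \cite{adhw}. Changing one coordinate of a full-support source is a device of Ahlswede and Csisz\'ar \cite{ac} and of Han and Kobayashi \cite{hk}, and Khanian and Winter \cite{kw} exploit full support in quantum compression. Cuff, Permuter and Cover \cite{cpc} asked when common randomness turns empirical coordination into strong coordination. Theorem~\ref{thm:inner} gives a sufficient condition of this kind, proved by Lindeberg's replacement method and Hoeffding's decomposition \cite{hoef}. Our two-qubit protocol compares syndromes as in \cite{km,bdsw}, and its square layout is familiar from simultaneous-message protocols \cite{bgkl}.

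Section~\ref{sec:prelim} fixes the problem. Section~\ref{sec:inner} states the achievability results, which are proved in Sections~\ref{sec:pf-inner} and~\ref{sec:pf-ent}. Section~\ref{sec:outer} states the converse results, which are proved in Section~\ref{sec:pf-outer}. Section~\ref{sec:conc} records what remains open.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation:} Hilbert spaces are finite dimensional, alphabets are finite, and logarithms are binary. We write $S$ for entropy, $h$ for binary entropy, $D(\cdot\|\cdot)$ for relative entropy, $\|\cdot\|_1$ for the trace norm and $\|\cdot\|$ for the operator norm. Fix a purification $\Psi_{RAB}$ of $\rho=\rho_{AB}$. A POVM $M=\{\Lambda_z\}_{z\in\mathcal Z}$ on $AB$ has output state
\[
\sigma^M=\sum_z\Tr_{AB}[\Lambda_z\Psi]\ox\proj z .
\]
POVMs on $m$ copies act on $\Psi^{\ox m}$. We use the identity \cite{wilde}
\begin{equation}\label{eq:dist}
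\|\sigma^M-\sigma^{M'}\|_1=\sum_z\|\sqrt\rho\,(\Lambda_z-\Lambda'_z)\sqrt\rho\|_1 .
\end{equation}
The POVM $M$ has a \emph{separable decomposition} if $\Lambda_z=\sum_{u,v}P(z|u,v)\Lambda^A_u\ox\Lambda^B_v$ for some local POVMs and some stochastic map $P$.

\begin{definition}[\cite{ahp}]
In an $(n,\Theta_1,\Theta_2,N)$ protocol the three parties share a uniform $\mu\in\{1,\dots,N\}$. Depending on $\mu$, Alice and Bob apply POVMs to $A^n$ and $B^n$, with outcomes $L_1$ and $L_2$ taking at most $\Theta_1$ and $\Theta_2$ values. Eve applies a stochastic map to $(L_1,L_2,\mu)$ and outputs $Z^n$. The protocol is \emph{$\epsilon$-faithful} to $M$ if the state of $R^nZ^n$ is within $\epsilon$ of $(\sigma^M)^{\ox n}$ in trace norm.

The region $\Reg(\rho,M)$ consists of the nonnegative triples $(R_1,R_2,C)$ such that, for every $\epsilon>0$ and all large $n$, there is an $\epsilon$-faithful protocol with $\log\Theta_j\le n(R_j+\epsilon)$ and $\log N\le n(C+\epsilon)$. The infimum of $R_1+R_2$ over this region is $\Rsum(\rho,M)$.
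\end{definition}

In \cite{ahp} the senders may use sub-POVMs, and the missing probability counts as error. Completing them adds one outcome and does not increase the error, so the region is the same.

Let $M'=\{\Lambda'_{z^m}\}$ act on $m$ copies. Its \emph{effective POVM} on copy $i$ is
\[
\Lambda^{(i)}_z=\Tr_{\ne i}\Big[\big(I_i\ox\rho^{\ox(m-1)}\big)\sum_{z^m:\,z_i=z}\Lambda'_{z^m}\Big].
\]
The effective POVM $\{\Lambda^{(ij)}_{z,z'}\}$ on two copies is defined likewise, with copy $i$ listed first. Their output states are the corresponding marginals of $\sigma^{M'}$.

We quote the following result. A mutual information such as $I(U;RB)$ is always evaluated after only the measurements whose outcomes appear in it.

\begin{theorem}[{\cite[Theorem 2]{ahp}}]\label{thm:ahp}
Let $M_A$ and $M_B$ be POVMs on $A$ and $B$ with outcomes $U$ and $V$. A nonnegative triple belongs to $\Reg(\rho,M_A\ox M_B)$ if
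\begin{subequations}\label{eq:ahp}
\begin{align}
R_1&\ge I(U;RB)-I(U;V),\label{eq:a}\\
R_2&\ge I(V;RA)-I(U;V),\label{eq:b}\\
R_1+R_2&\ge I(U;RB)+I(V;RA)-I(U;V),\label{eq:c}\\
R_1+C&\ge S(U|V),\label{eq:d}\\
R_2+C&\ge S(V|U),\label{eq:e}\\
R_1+R_2+C&\ge S(UV).\label{eq:f}
\end{align}
\end{subequations}
\end{theorem}

Eve can then apply any stochastic map to $(U,V)$. The main theorem of \cite{ahp}, Theorem 6 there, uses this map to relax \eqref{eq:d}--\eqref{eq:f}. It keeps \eqref{eq:a}--\eqref{eq:c}.

\section{Simulation of Distributed POVMs by Pairwise Matching}\label{sec:inner}

\subsection{Inner Bound}

\begin{definition}
Let $M'$ be a POVM on $m$ copies of $AB$ with outcomes in $\mathcal Z^m$. Put $\tau=\sigma^{M'}$ and $\sigma=\sigma^M$. Let $\tau_i$ and $\tau_{ij}$ be the marginals of $\tau$ on one and two copies of $RZ$. We call $M'$ \emph{pairwise matched} to $M$ if
\begin{equation}\label{eq:match}
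\sum_i\tau_i=m\,\sigma,\qquad \sum_{i\ne j}\tau_{ij}=m(m-1)\,\sigma\ox\sigma .
\end{equation}
\end{definition}

\begin{theorem}\label{thm:inner}
Let $M$ have a separable decomposition, and let $M'$ be pairwise matched to $M$. If $(R_1,R_2,C)\in\Reg(\rho^{\ox m},M')$, then
\[
\frac1m\Big(R_1,\;R_2,\;C+D(\tau\|\sigma^{\ox m})\Big)\in\Reg(\rho,M).
\]
Moreover, $D(\tau\|\sigma^{\ox m})\le m\log|\mathcal Z|$.
\end{theorem}

\begin{remark}
Any inner bound may be applied to $M'$. For example, if $M'$ has a separable decomposition, then $(R_1,R_2,C)$ is achievable for $M$ whenever $(mR_1,mR_2,mC-D(\tau\|\sigma^{\ox m}))$ is nonnegative and satisfies \eqref{eq:ahp} for that decomposition. For $m=1$ and $M'=M$ the relative entropy vanishes, and we recover the inner bound that was put in. In general $\tau$ may be far from $\sigma^{\ox m}$.
\end{remark}

\subsection{An Entangled Source}

Let $\X,\Z$ be Pauli operators and $\ket\Phi=(\ket{00}+\ket{11})/\sqrt2$. For $0<\delta\le1$ and $0<\eta<1$ set
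\[
\rho_\delta=(1-\delta)\proj\Phi+\delta\,\frac I4,\qquad M_\eta=\Big\{\frac{I+u\eta\Z}{2}\ox I\Big\}_{u=\pm1}.
\]
The state has full rank, and $M_\eta$ is a product POVM whose second factor is trivial. The value of \eqref{eq:BT} is $\kappa_\eta=1-h\big(\frac{1+\eta}2\big)>0$ for every $\delta$.

\begin{theorem}\label{thm:ent}
For every $\eta\in(0,1/9)$ there is a constant $c_\eta$ such that, for all $\delta\in(0,1]$,
\[
\big(c_\eta\delta^{1/5},\;c_\eta\delta^{1/5},\;1\big)\in\Reg(\rho_\delta,M_\eta).
\]
\end{theorem}

No choice of decomposition or block length in the earlier bounds gives this.

\begin{proposition}\label{prop:old}
Let $W_1,W_2$ be the local outcomes in a separable decomposition of $M_\eta^{\ox m}$, evaluated on $\rho_\delta^{\ox m}$.
\begin{enumerate}
\item We have $I(W_1;R^mB^m)+I(W_2;R^mA^m)-I(W_1;W_2)\ge m\kappa_\eta$.
\item Suppose that $W_1,W_2\in\mathbb F_p$ and that the stochastic map depends only on $W=W_1+W_2$. Then $S(W)-S(W_2|R^mA^m)\ge m\kappa_\eta$.
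\end{enumerate}
\end{proposition}

The first expression is the sum rate required in \cite{ahp}. The second equals $I(W_2;R^mA^m)+I(W;W_1)-I(W_1;W_2)$, the rate required of Bob in \cite[Theorem 1]{ap}. The proof is in Appendix~\ref{app:prop}.

\section{Proof of Theorem \ref{thm:inner}}\label{sec:pf-inner}

Since $\tau_i\le m\sigma$, the state $\tau$ is supported on $(\operatorname{supp}\sigma)^{\ox m}$. We restrict to this space, so that $\sigma$ is invertible. By \eqref{eq:match}, the number $d=D(\tau\|\sigma^{\ox m})$ equals $mS(\sigma)-S(\tau)$. As $Z^m$ is classical, $S(\tau)\ge mS(\rho)$ and $S(\sigma)\le S(\rho)+\log|\mathcal Z|$. Hence $d\le m\log|\mathcal Z|$.

For Hermitian operators on $n$ copies define
\[
\langle E,F\rangle_\sigma=\Tr\big[(\sigma^{\ox n})^{-1/2}E\,(\sigma^{\ox n})^{-1/2}F\big].
\]
Write $E=(\sigma^{\ox n})^{1/4}E'(\sigma^{\ox n})^{1/4}$. H\"older's inequality gives
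\begin{equation}\label{eq:holder}
\|E\|_1\le\|E'\|_2=\|E\|_\sigma .
\end{equation}
Let $\Sym$ denote the average over all permutations of the copies. The following lemma is proved in Appendix~\ref{app:sym}.

\begin{lem}\label{lem:sym}
If \eqref{eq:match} holds, there is a constant $c$ such that for all $k,\ell\ge1$,
\[
\big\|\Sym(\tau^{\ox k}\ox\sigma^{\ox\ell})-\sigma^{\ox(km+\ell)}\big\|_1\le c/\sqrt\ell .
\]
\end{lem}

\noindent\textbf{Step 1: Construction of the protocol.}
Fix $\epsilon>0$ and write $n=km+\ell$ with $\sqrt n\le\ell<\sqrt n+m$. On the first $km$ copies run an $\epsilon$-faithful protocol for $k$ uses of $M'$. On the remaining $\ell$ copies perform the separable decomposition of $M$ exactly, at a cost of $O(\ell)=o(n)$ bits. The output is within $\epsilon$ of $\tau^{\ox k}\ox\sigma^{\ox\ell}$.

Now fix permutations $\pi_1,\dots,\pi_J$ of the $n$ copies, and select one with additional common randomness. Alice and Bob reorder their systems accordingly, and Eve restores the order of her outputs. Since $\Psi^{\ox n}$ is permutation invariant, this replaces the output state by its average over the $J$ permutations.

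\noindent\textbf{Step 2: The number of permutations.}
We use the asymptotic equipartition property of the smooth max-relative entropy \cite[Chapter 6]{tom}. For all large $k$ it provides $\tilde\tau\ge0$ with $\Tr\tilde\tau\le1$ such that
\[
\|\tilde\tau-\tau^{\ox k}\|_1\le\epsilon,\qquad \tilde\tau\le2^{k(d+\epsilon)}\sigma^{\ox km}.
\]
Thus $\omega=\tilde\tau\ox\sigma^{\ox\ell}$ satisfies $\|\omega\|_\sigma^2\le2^{k(d+\epsilon)}$. For independent uniform permutations,
\[
\mathbb E\,\Big\|\frac1J\sum_{j}\pi_j(\omega)-\Sym\omega\Big\|_\sigma^2\le\frac{\|\omega\|_\sigma^2}{J}.
\]
Take $J=\lceil2^{k(d+\epsilon)}/\epsilon^2\rceil$. By \eqref{eq:holder}, some choice of the permutations brings their average within $\epsilon$ of $\Sym\omega$ in trace norm.

\noindent\textbf{Step 3: Trace distance and rates.}
By Lemma~\ref{lem:sym} and the triangle inequality, the total error is at most $4\epsilon+c/\sqrt\ell$. The communication rates are at most $(R_j+\epsilon)/m+o(1)$. The common randomness rate is at most $(C+d+2\epsilon)/m+o(1)$. Since $\epsilon$ is arbitrary, the theorem follows. \hfill$\square$

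\section{Proof of Theorem \ref{thm:ent}}\label{sec:pf-ent}

We construct a pairwise matched POVM on $\Theta(k^2)$ copies that uses $O(k)$ bits, where $k\approx\delta^{-1/5}$. All implied constants depend only on $\eta$.

\subsection{Defects of a Block}

A \emph{block} consists of local POVMs on some number $m$ of copies and a stochastic map that outputs signs $u_1,\dots,u_m$. Its \emph{cost} is the larger of the two message lengths in bits. Its effective POVMs are determined by the moment operators
\[
O_i=\sum_uu\,\Lambda^{(i)}_u,\qquad O_{ij}=\sum_{u,u'}uu'\Lambda^{(ij)}_{u,u'},\qquad O_{i|j}=\sum_{u,u'}u\,\Lambda^{(ij)}_{u,u'} .
\]
These depend on $\delta$ through the state of the other copies, and they are defined for $\delta=0$ as well. The target has $O=\eta\Z_A$. Define the \emph{defects}
\begin{align*}
\Delta_1&=\sum_i(O_i-O),\\
\Delta_2&=\sum_{i\ne j}(O_{ij}-O_i\ox O_j)-\sum_i(O_i-O)^{\ox2},\\
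\Delta_3&=\sum_{i\ne j}(O_{i|j}-O_i\ox I).
\end{align*}
Defects add when blocks are run independently side by side. If all three vanish, expanding the definitions gives
\[
\sum_iO_i=mO,\qquad\sum_{i\ne j}O_{ij}=m(m-1)\,O\ox O,\qquad\sum_{i\ne j}O_{i|j}=m(m-1)\,O\ox I ,
\]
so the block is pairwise matched to $M_\eta$.

\subsection{Three Kinds of Blocks}

On one copy define
\[
a=\proj\Phi\,\Z_A,\qquad F_\theta=\theta a^\dagger+\bar\theta a,\qquad G=\tfrac12(\Z_A-\Z_B).
\]
Then $F_1=\frac12(\Z_A+\Z_B)$, so $\Z_A=F_1+G$. The first two lemmas produce these two summands cheaply at $\delta=0$. The third corrects small defects. All three are proved in Appendix~\ref{app:lemmas}.

\begin{lem}[Grid block]\label{lem:grid}
Let $k\ge3$ be odd, $\theta\in\{1,\im\}$ and $b\in[-\frac12,\frac12]$. There is a block on $2k^2+4k-1$ copies, of cost $4k+2$, with the following properties at $\delta=0$. On $k^2$ of the copies $O_i=bF_\theta$, and on the others $O_i=0$. Furthermore $\Delta_3=0$ and
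\begin{equation}\label{eq:conn}
\sum_{i\ne j}(O_{ij}-O_i\ox O_j)=-\theta^2b^2k^2(k^2-1)\,(a\ox a+a^\dagger\ox a^\dagger).
\end{equation}
\end{lem}

\begin{lem}[Flip block]\label{lem:flip}
Let $\ell\ge2$ and $\gamma\in[-1,1]$. There is a block on $\ell$ copies, of cost $O(\log\ell)$, such that at $\delta=0$ we have $O_i=\gamma G$, $O_{ij}=O_i\ox O_j$ and $O_{i|j}=O_i\ox I$ for all $i\ne j$.
\end{lem}

\begin{lem}[Correction blocks]\label{lem:corr}
There is $\epsilon_0>0$ with the following property. Let $E$ act on one copy and $K,Q$ on two, all Hermitian with norm at most $\epsilon_0$. Suppose that $K$ is invariant under exchange of the copies and that $\Tr_2[Q(I\ox\rho_\delta)]=0$. Then there are blocks of cost at most $3$ bits per copy whose defects $(\Delta_1,\Delta_2,\Delta_3)$ are
\begin{enumerate}
\item[(a)] $(E,-E\ox E,0)$, on one copy;
\item[(b)] $(0,\ell(\ell-1)E\ox E,0)$, on any number $\ell\ge2$ of copies;
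\item[(c)] $(0,K,Q)$, on two copies.
\end{enumerate}
\end{lem}

\subsection{Cancelling the Defects}

\noindent\textbf{Step 1: The noiseless source.}
Let $k$ be odd, and put $m_0=9k^2+16k-4$ and $\beta=\eta m_0/(2k^2)$. Since $\eta<1/9$, we have $\beta\le1/2$ for large $k$. Run four grid blocks with
\[
(\theta,b)=(1,\beta),\ (1,\beta),\ (\im,\beta),\ (\im,-\beta),
\]
and one flip block with $\ell=k^2$ and $\gamma=2\beta$. These occupy $m_0$ copies. At $\delta=0$,
\[
\sum_iO_i=2\beta k^2(F_1+G)=m_0O .
\]
Hence $\Delta_1=0$, and also $\Delta_3=0$. The four terms \eqref{eq:conn} cancel, because two have $\theta^2=1$ and two have $\theta^2=-1$.

The operators $O_i-O$ take at most five values $D_t$, with $\|D_t\|\le2$ and multiplicities $\nu_t\le m_0$. So $\Delta_2=-\sum_t\nu_tD_t\ox D_t$. For each $t$ add a block of type (b) with $E=\sqrt{\nu_t/(\ell(\ell-1))}\,D_t$. Some $\ell=O(k)$ makes $\|E\|\le\epsilon_0$. We now have a block on $m_1=\Theta(k^2)$ copies, of cost $O(k)$, all of whose defects vanish at $\delta=0$.

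\noindent\textbf{Step 2: The noisy source.}
Let $\delta\le k^{-5}$. Each moment operator is a partial expectation of an operator of norm at most one. Also $\|\rho_\delta^{\ox r}-\rho_0^{\ox r}\|_1\le2r\delta$. So each moment operator moves by at most $2m_1\delta$ in norm, and the defects of the same block at $\delta$ satisfy
\[
\|\Delta_1\|=O(m_1^2\delta)=O(1/k),\qquad\|\Delta_2\|+\|\Delta_3\|=O(m_1^3\delta)=O(k).
\]
For large $k$, one block of type (a) cancels $\Delta_1$ and changes $\Delta_2$ by $O(k^{-2})$. By their definitions, $\Delta_2$ is invariant under exchange and $\Tr_2[\Delta_3(I\ox\rho_\delta)]=0$. We can therefore cancel both with $r=O(k)$ blocks of type (c), each having $K=-\Delta_2/r$ and $Q=-\Delta_3/r$.

\noindent\textbf{Step 3: Rates.}
The final block is a POVM $M'$ on $m=\Theta(k^2)$ copies that is pairwise matched to $M_\eta$ on $\rho_\delta$. It is implemented exactly with $O(k)$ bits from each sender and no common randomness. Theorem~\ref{thm:inner} gives the achievable triple $(O(1/k),O(1/k),1)$. For small $\delta$, take $k$ to be the largest odd integer not exceeding $\delta^{-1/5}$. For the remaining $\delta$, enlarge $c_\eta$ and let Alice send her outcome. \hfill$\square$

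\section{Outer Bound and Optimal Rates}\label{sec:outer}

From now on the target is a product $M_A\ox M_B$ with outcomes $(U,V)$. Every extension $\rho_{ABT}$ of $\rho_{AB}$ is obtained from $\Psi$ by a channel $R\to T$. We call the extension \emph{sufficient} if some channel $T\to B$ maps $\rho_{AT}$ to $\rho_{AB}$.

\begin{theorem}\label{thm:outer}
Let $\rho_{AB}$ have full rank. Every $(R_1,R_2,C)\in\Reg(\rho,M_A\ox M_B)$ satisfies
\[
R_1\ge I(U;RB)-I(U;B),\qquad R_2\ge I(V;RA)-I(V;A).
\]
For every sufficient extension it also satisfies
\begin{equation}\label{eq:outer}
R_1+R_2\ge I(U;RB)+I(V;RA)-I(U;V)-\big[I(V;AT)-I(V;UT)\big].
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:sum}
Let $\rho_{AB}$ have full rank. Then
\[
\Rsum(\rho,M_A\ox M_B)=I(U;RB)+I(V;RA)-I(U;V)
\]
in each of the following cases:
\begin{enumerate}
\item $\rho_{AB}$ is separable, and $M_A,M_B$ are arbitrary;
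\item $\rho_{AB}$ has an extension $\rho_{ABB'}$ with $\rho_{AB'}=\rho_{AB}$, and $M_B$ is trivial.
\end{enumerate}
\end{corollary}

\begin{proof}
Achievability is Theorem~\ref{thm:ahp}. In the first case write
\begin{equation}\label{eq:sep}
\rho_{AB}=\sum_tp(t)\,\alpha_t\ox\beta_t ,
\end{equation}
and let $T$ be the classical label $t$. This extension is sufficient, and $I(V;AT)=I(V;T)=I(V;UT)$. In the second case take $T=B'$ and note that $V$ is constant. In both cases the bracket in \eqref{eq:outer} vanishes.
\end{proof}

\begin{theorem}\label{thm:region}
Let $\rho_{AB}$ be separable and of full rank. Suppose that the elements of $M_A$ have rank one and no two are proportional, and likewise for $M_B$. Then $\Reg(\rho,M_A\ox M_B)$ is exactly the set of nonnegative triples satisfying \eqref{eq:ahp}. Here $I(U;RB)=S(\rho_A)$ and $I(V;RA)=S(\rho_B)$.
\end{theorem}

\begin{remark}
For $\delta\ge1/3$, the universal qubit cloner \cite{clone}, whose outputs are depolarized with weight $1/3$, gives $\rho_\delta$ an extension as in the second case of Corollary~\ref{cor:sum}. So $\Rsum(\rho_\delta,M_\eta)=\kappa_\eta$ on that whole range, which includes entangled states. For $\eta<1/9$ and small $\delta$, Theorems~\ref{thm:ent} and~\ref{thm:outer} give
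\[
h\Big(\frac{1+\eta(1-\delta)}2\Big)-h\Big(\frac{1+\eta}2\Big)\le\Rsum(\rho_\delta,M_\eta)\le2c_\eta\delta^{1/5}.
\]
In particular, separability cannot be dropped from the first case of Corollary~\ref{cor:sum}.
\end{remark}

\begin{remark}\label{rem:rank}
Full rank cannot be dropped either. Let $\rho=\frac12\proj0\ox\proj0+\frac12\proj+\ox\proj1$, let $M_A$ measure $\Z$, and let $M_B$ be trivial. Bob can read which term occurred and draw $U$ himself, and this gives the correct output state. Theorem~\ref{thm:ahp} then gives the rate $h(1/4)-1/2<0.32$, whereas \eqref{eq:BT} equals $S(\rho_A)>0.60$.
\end{remark}

\section{Proofs of Theorems \ref{thm:outer} and \ref{thm:region}}\label{sec:pf-outer}

Fix an $\epsilon$-faithful $(n,\Theta_1,\Theta_2,N)$ protocol with outputs $(U^n,V^n)$. Letters without indices refer to one ideal measurement. In this section $o(1)$ denotes a quantity that tends to zero with $\epsilon$, uniformly in $n$, in the protocol and in the copy considered.

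Let $\lambda>0$ be the least eigenvalue of $\rho$. By \eqref{eq:dist}, the effective POVM on each copy satisfies
\begin{equation}\label{eq:close}
\sum_{u,v}\big\|\Lambda^{(i)}_{u,v}-\Lambda^A_u\ox\Lambda^B_v\big\|_1\le\epsilon/\lambda .
\end{equation}
Thus the protocol remains accurate on one copy when that copy is replaced by an arbitrary state.

\subsection{Single-Letterization}

\begin{lem}\label{lem:single}
Let $Y$ be the output of a channel applied to $RB$, and suppose that a channel $\mathcal D:Y\to B$ maps $\rho_{AY}$ to $\rho_{AB}$. Then
\[
I(L_1;R^nB^n|\mu)-I(L_1;Y^n|\mu)\ge n\big[I(U;RB)-I(U;Y)-o(1)\big].
\]
The same holds with the roles of Alice and Bob exchanged.
\end{lem}

\begin{proof}
For a system $W$ obtained from $A$ by a channel, put $J(W)=I(W;RB)-I(W;Y)$. If $RB\to YE$ is a Stinespring isometry, then $J(W)=I(W;E|Y)$. By strong subadditivity, $J$ does not increase under channels on $W$.

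Consider the state in which only Alice has measured. We telescope the quantities $I(L_1\mu;(RB)^iY_{i+1}^n)$, $0\le i\le n$, as in the Csisz\'ar sum identity \cite{ek}. Since the copies and $\mu$ are independent, this gives
\[
I(L_1;R^nB^n|\mu)-I(L_1;Y^n|\mu)=\sum_{i=1}^n\big[I(W_i;R_iB_i)-I(W_i;Y_i)\big]=\sum_{i=1}^nJ(W_i),
\]
where $W_i=(L_1,\mu,(RB)^{i-1},Y_{i+1}^n)$ is the output of a channel applied to $A_i$.

Process $W_i$ as follows. Keep $B^{i-1}$, apply $\mathcal D$ to each of $Y_{i+1},\dots,Y_n$, and insert a fresh system in a fixed state $\xi$ at position $i$. Apply Bob's POVM to these $n$ systems, run Eve's map, and keep the $i$th $U$-output. Call it $\tilde U$. Every copy other than $i$ enters this procedure in the state $\rho$. So $\tilde U$ is the outcome of the POVM on $A_i$ with elements
\[
\tilde\Lambda_u=\Tr_B\Big[(I\ox\xi)\sum_v\Lambda^{(i)}_{u,v}\Big].
\]
By \eqref{eq:close}, $\sum_u\|\tilde\Lambda_u-\Lambda^A_u\|_1\le\epsilon/\lambda$. Monotonicity, and continuity of entropy in fixed dimension, give $J(W_i)\ge J(\tilde U)\ge J(U)-o(1)$.
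\end{proof}

\subsection{Proof of Theorem \ref{thm:outer}}

Since $L_1$ is classical,
\begin{equation}\label{eq:r1}
\log\Theta_1\ge S(L_1|L_2\mu)\ge I(L_1;R^nB^n|\mu)-I(L_1;L_2|\mu).
\end{equation}
Data processing gives $I(L_1;L_2|\mu)\le I(L_1;B^n|\mu)$. Lemma~\ref{lem:single} with $Y=B$ now proves the bound on $R_1$. The bound on $R_2$ is symmetric.

For the sum rate, apply the channel $R\to T$ to every copy. By the chain rule and data processing,
\begin{align*}
I(L_1;L_2|\mu)&=I(L_1;T^n|\mu)+I(L_2;L_1T^n|\mu)-I(L_1L_2;T^n|\mu)\\
&\le I(L_1;T^n|\mu)+I(L_2;A^nT^n|\mu)-I(L_1L_2;T^n|\mu).
\end{align*}
Adding $\log\Theta_2\ge I(L_2;R^nA^n|\mu)$ to \eqref{eq:r1}, we obtain
\begin{align*}
\log\Theta_1\Theta_2\ge{}&\big[I(L_1;R^nB^n|\mu)-I(L_1;T^n|\mu)\big]\\
&+\big[I(L_2;R^nA^n|\mu)-I(L_2;A^nT^n|\mu)\big]+I(L_1L_2;T^n|\mu).
\end{align*}
Lemma~\ref{lem:single} applies to the first bracket with $Y=T$, because the extension is sufficient. Its version for Bob applies to the second bracket with $Y=AT$ and $\mathcal D=\Tr_T$. Since $\mu,T_1,\dots,T_n$ are independent,
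\begin{equation}\label{eq:T}
I(L_1L_2;T^n|\mu)\ge I(U^nV^n;T^n)\ge\sum_iI(U_iV_i;T_i)\ge n\big[I(UV;T)-o(1)\big].
\end{equation}
Therefore
\[
R_1+R_2\ge I(U;RB)-I(U;T)+I(V;RA)-I(V;AT)+I(UV;T).
\]
This is \eqref{eq:outer}, because $I(UV;T)-I(U;T)=I(V;UT)-I(U;V)$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:region}}

Achievability is Theorem~\ref{thm:ahp}, and \eqref{eq:c} is necessary by Corollary~\ref{cor:sum}. By symmetry it remains to prove \eqref{eq:a}, \eqref{eq:d} and \eqref{eq:f}.

Let $T$ be the label in \eqref{eq:sep}, obtained by measuring $R$. Given $(\mu,T^n)$, the messages $L_1$ and $L_2$ are independent. Likewise $U$ and $V$ are independent given $T$. Let $\phi_u$ and $\psi_v$ be the rank-one projectors proportional to $\Lambda^A_u$ and $\Lambda^B_v$.

\noindent\textbf{Step 1: The measurement induced on one copy.}
Fix $i$ and let $Q=(\mu,T_{\ne i})$. Given $Q=q$, the other copies are in a known product state. So Alice and Bob act on copy $i$ by local POVMs $\{E^q_{l_1}\}$ and $\{F^q_{l_2}\}$, and
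\[
\Lambda^{(i)}_{u,v}=\sum_{q,l_1,l_2}P(q)\,P(U_i=u,V_i=v|l_1,l_2,\mu)\,E^q_{l_1}\ox F^q_{l_2}.
\]
Let $\hat E$ and $\hat F$ be the random operators $E^Q_{L_1}$ and $F^Q_{L_2}$, normalized to unit trace. We have $P(l_1,l_2|q)\le\Tr E^q_{l_1}\cdot\Tr F^q_{l_2}$. Together with \eqref{eq:close}, this gives
\[
\mathbb E\big[1-\Tr\hat E\phi_{U_i}\big]\le\sum_{u,v}\Tr\big[\Lambda^{(i)}_{u,v}\big((I-\phi_u)\ox I\big)\big]\le\epsilon/\lambda .
\]
Hence $\mathbb E\|\hat E-\phi_{U_i}\|_1\le2\sqrt{\epsilon/\lambda}$, and similarly $\mathbb E\|\hat F-\psi_{V_i}\|_1\le2\sqrt{\epsilon/\lambda}$.

The $\phi_u$ are distinct, so the one nearest to $\hat E$ identifies $U_i$ with probability $1-o(1)$. The same holds for $V_i$. By Fano's inequality,
\begin{equation}\label{eq:fano}
S(U^n|L_1\mu T^n)\le n\,o(1),\qquad S(V^n|L_2\mu T^n)\le n\,o(1).
\end{equation}

Next, the conditional law of $T_i$ given $(Q,L_2)$ is $p(t)\Tr[\beta_t\hat F]/\Tr[\rho_B\hat F]$. This is a uniformly continuous function of $\hat F$, since $\rho_B$ has full rank. At $\hat F=\psi_v$ it is the law of $T$ given $V=v$. Thus $S(T_i|QL_2)\ge S(T|V)-o(1)$, and
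\begin{equation}\label{eq:cond}
I(L_1;T^n|L_2\mu)\ge\sum_i\big[S(T_i|L_2\mu T_{\ne i})-S(T_i|U_iV_i)\big]\ge n\big[I(U;T|V)-o(1)\big].
\end{equation}

\noindent\textbf{Step 2: The communication rate.}
Conditional independence gives
\[
I(L_1;L_2|\mu)=I(L_1;T^n|\mu)-I(L_1;T^n|L_2\mu).
\]
Insert this in \eqref{eq:r1}, and apply Lemma~\ref{lem:single} with $Y=T$ and then \eqref{eq:cond}. We get
\[
R_1\ge I(U;RB)-I(U;T)+I(U;T|V)=I(U;RB)-I(U;V),
\]
which is \eqref{eq:a}.

\noindent\textbf{Step 3: The common randomness.}
The law of $(T^n,U^n,V^n)$ is within $\epsilon$ of the ideal product law. So its entropies differ from the ideal ones by at most $n\,o(1)$. Using conditional independence, \eqref{eq:fano} and \eqref{eq:cond},
\begin{align*}
\log\Theta_1N&\ge S(L_1|L_2\mu)+S(\mu)=I(L_1;T^n|L_2\mu)+S(L_1\mu|T^n)\\
&\ge I(L_1;T^n|L_2\mu)+S(U^n|T^n)-S(U^n|L_1\mu T^n)\\
&\ge n\big[I(U;T|V)+S(U|T)-o(1)\big]=n\big[S(U|V)-o(1)\big].
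\end{align*}
This is \eqref{eq:d}. Finally, by \eqref{eq:T} and \eqref{eq:fano},
\begin{align*}
\log\Theta_1\Theta_2N&\ge I(L_1L_2\mu;T^n)+I(L_1L_2\mu;U^nV^n|T^n)\\
&\ge n\big[I(UV;T)+S(UV|T)-o(1)\big]=n\big[S(UV)-o(1)\big],
\end{align*}
which is \eqref{eq:f}. \hfill$\square$

\section{Conclusion}\label{sec:conc}

For product measurements on full-rank separable states, the sum rate of \cite{ahp} is optimal, and for rank-one measurements so is the whole region. For entangled states that sum rate can exceed the optimum by an arbitrarily large factor, and pairwise matching attains this gain.

We have not determined the region for all states and measurements. For non-product targets it contains the classical problem of distributed function computation. For entangled states we do not know whether Theorem~\ref{thm:region} remains true: our protocol uses the noise in $M_\eta$ to absorb its corrections, and a rank-one measurement leaves no such room. We have not optimized the constants $1/9$ and $1/5$ in Theorem~\ref{thm:ent}.

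\appendices

\section{Proof of Lemmas}\label{app:lemmas}

\subsection{Proof of Lemma \ref{lem:sym}}\label{app:sym}

Replacing $\tau$ by $\Sym\tau$ does not change the left side of the claim. So assume that $\tau$ is permutation invariant. Its one- and two-copy marginals are then $\sigma$ and $\sigma\ox\sigma$.

Let $\mathcal P(E)=\Tr[E]\,\sigma$. For $\mathcal S\subseteq\{1,\dots,m\}$ put $D_{\mathcal S}=(\id-\mathcal P)^{\ox\mathcal S}(\tau_{\mathcal S})$. Then $D_{\mathcal S}=0$ for $|\mathcal S|\in\{1,2\}$. Expanding $\id=\mathcal P+(\id-\mathcal P)$ on every copy gives
\[
\tau-\sigma^{\ox m}=\sum_{|\mathcal S|\ge3}D_{\mathcal S}\ox\sigma^{\ox\mathcal S^c}.
\]
Each $D_{\mathcal S}$ is permutation invariant and has zero partial trace over each of its copies.

Let $s=|\mathcal S|$ and $r\ge m$. Then $\Sym(D_{\mathcal S}\ox\sigma^{\ox(r-s)})$ is the average of the $\binom rs$ placements of $D_{\mathcal S}$ among $r$ copies. On one copy $\langle\sigma,E\rangle_\sigma=\Tr E$, so distinct placements are orthogonal. By \eqref{eq:holder}, the trace norm of the average is at most $\|D_{\mathcal S}\|_\sigma\binom rs^{-1/2}$. Since $\binom rs\ge(r/m)^3$, there is a constant $c_1$, depending only on $\tau$ and $\sigma$, with
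\[
\big\|\Sym\big((\tau-\sigma^{\ox m})\ox\sigma^{\ox(r-m)}\big)\big\|_1\le c_1r^{-3/2}.
\]
Now replace the blocks one at a time:
\[
\tau^{\ox k}\ox\sigma^{\ox\ell}-\sigma^{\ox(km+\ell)}=\sum_{j=1}^k\tau^{\ox(k-j)}\ox(\tau-\sigma^{\ox m})\ox\sigma^{\ox(\ell+(j-1)m)}.
\]
In the $j$th term, symmetrize the last $\ell+jm$ copies first. Symmetrizing all copies afterwards cannot increase the trace norm. The total is at most $c_1\sum_{j\ge1}(\ell+jm)^{-3/2}\le2c_1/\sqrt\ell$. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:grid}}

\noindent\textbf{Step 1: Two commuting families.}
Take $m_*=k^2+2k$ qubits. They are labelled by grid points $(r,s)$, row labels $p_r$ and column labels $q_s$, where $1\le r,s\le k$. Define
\[
\Cc_{rs}=\Z_{rs}\Z_{p_r}\Z_{q_s},\qquad\bar\X_{p_r}=\X_{p_r}\prod_s\X_{rs},\qquad\bar\X_{q_s}=\X_{q_s}\prod_r\X_{rs}.
\]
The $\Cc_{rs}$ commute with every $\bar\X$ and every $\Z$. A \emph{word} is a product of the $\Cc_{rs}$ over a nonempty set of grid points. Every word acts nontrivially on at least three qubits: one factor gives three, two factors give at least four, and three or more factors already involve three grid qubits.

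Let $c_{rs}=(I-\Cc_{rs})/2$, and write $\bar\X^{c}=I-c+c\bar\X$ for a controlled flip. Write $\theta=\im^{\,\nu}$ with $\nu\in\{0,1\}$, and set
\begin{align*}
g_{p_r}&=\bar\X_{p_r}^{\,\nu}\prod_s\bar\X_{q_s}^{c_{rs}},& h_{p_r}&=\theta\,g_{p_r}\Z_{p_r},\\
g_{q_s}&=\prod_r\bar\X_{p_r}^{c_{rs}},& h_{q_s}&=g_{q_s}\Z_{q_s}.
\end{align*}
The $g$'s are commuting Hermitian involutions, and
\begin{equation}\label{eq:rel}
g_{p_r}\Z_{q_s}g_{p_r}=\Cc_{rs}\Z_{q_s},\qquad g_{q_s}\Z_{p_r}g_{q_s}=\Cc_{rs}\Z_{p_r},\qquad g_{p_r}\Z_{p_r}g_{p_r}=\theta^2\Z_{p_r}.
\end{equation}
Every other pair consisting of a $g$ and a $\Z_{p_r}$ or $\Z_{q_s}$ commutes. It follows that the $h$'s are also commuting Hermitian involutions. In particular, exchanging $h_{p_r}$ and $h_{q_s}$ produces the factor $\Cc_{rs}$ twice.

For a grid point $i=(r,s)$ put $g_i=g_{p_r}g_{q_s}$ and $h_i=h_{p_r}h_{q_s}$. By \eqref{eq:rel},
\begin{equation}\label{eq:key}
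g_ih_i=\theta\,\Cc_{rs}\Z_{p_r}\Z_{q_s}=\theta\Z_i,\qquad\text{and so}\qquad\Z_ih_i=\bar\theta g_i .
\end{equation}
For every qubit $j\ne i$ we have
\begin{equation}\label{eq:word}
g_i\Z_jg_i=\pm w\,\Z_j\quad\text{for some word }w .
\end{equation}
Indeed, $w=\Cc_{r's}$ for $j=p_{r'}$, $w=\Cc_{rs'}$ for $j=q_{s'}$, and $w=\Cc_{r's}\Cc_{rs'}$ for $j=(r',s')$.

The $2k$ \emph{checks} are the row products $\prod_s\Cc_{rs}$ and the column products $\prod_r\Cc_{rs}$. Let $e_r$ denote a unit vector and $\mathbf 1$ the all-ones vector in $\mathbb F_2^k$. As $k$ is odd, flipping qubit $(r,s)$, $p_r$ or $q_s$ changes the checks by $(e_r,e_s)$, $(e_r,\mathbf 1)$ or $(\mathbf 1,e_s)$, respectively. These vectors are nonzero and distinct. So the checks detect any one or two flips.

\noindent\textbf{Step 2: The block.}
On $m_*$ copies, Alice measures the $2k$ operators $g_{p_r},g_{q_s}$ and the checks. Bob measures the transposes of $h_{p_r},h_{q_s}$ and the checks.

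A further $m_*-1$ copies form a \emph{detector}. On these, both parties measure the product of all the $\X$'s and the product of all the $\Z$'s. The two products commute because $m_*-1$ is even. The detector \emph{fires} if the two parties' results differ. Each party sends $4k+2$ bits in all.

Given the messages, Eve outputs independent signs. They are fair off the grid, and they are fair everywhere if the checks disagree. Otherwise the sign at grid point $i$ has mean $b$ times the product of the measured values of $g_i$ and $h_i^{\mathsf T}$. If the detector fires, she uses $2b$ in place of $b$.

\noindent\textbf{Step 3: The moment operators at $\delta=0$.}
Let $i$ be a grid point and $j$ another of the first $m_*$ copies. All copies other than $i,j$ are in the state $\ket\Phi$, so the detector does not fire. A basis for copies $i,j$ is obtained by applying Pauli operators to Alice's qubits. The projector onto agreeing checks commutes with all the measured operators, and it annihilates each basis vector containing a flip. So only the vectors $\ket z=\Z_A^z\ket\Phi^{\ox m_*}$ contribute, where $z$ is a binary vector supported on $\{i,j\}$.

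Let $\ntr$ be the normalized trace on Alice's $m_*$ qubits. Then $\bra{z'}E\ox F^{\mathsf T}\ket z=\ntr(\Z^{z'}E\,\Z^zF)$. Hence
\[
\bra{z'}O_{i|j}\ket z=b\ntr(\Z^{z'}g_i\Z^zh_i),\qquad\bra{z'}O_{ij}\ket z=b^2\ntr(\Z^{z'}g_ig_j\Z^zh_ih_j),
\]
the second formula being for $j$ in the grid. Equations \eqref{eq:key} and \eqref{eq:word} give the following table, in which $*$ stands for a scalar times a word times $\Z$'s on $\{i,j\}$:
\[
\begin{array}{c|cccc}
\Z^z&I&\Z_i&\Z_j&\Z_i\Z_j\\\hline
g_i\Z^zh_i&\theta\Z_i&\bar\theta I&*&*\\
g_ig_j\Z^zh_ih_j&*&\Z_j&\Z_i&*
\end{array}
\]
For instance, the second row follows from
\begin{align*}
g_ig_jh_ih_j&=\theta\,(g_j\Z_ig_j)\,g_jh_j,\\
g_ig_j\Z_ih_ih_j&=\bar\theta\,g_jh_j=\Z_j,\\
g_ig_j\Z_i\Z_jh_ih_j&=\bar\theta\,g_j(g_i\Z_jg_i)h_j ,
\end{align*}
and the symmetry between $i$ and $j$. A word involves at least three qubits, so each entry $*$ has zero trace against $\Z^{z'}$. With $e=\proj\Phi$, we obtain
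\[
O_i=bF_\theta,\qquad O_{i|j}=bF_\theta\ox e,\qquad O_{ij}=b^2(a\ox a^\dagger+a^\dagger\ox a).
\]
Subtracting $O_i\ox O_j$ leaves $-\theta^2b^2(a\ox a+a^\dagger\ox a^\dagger)$ for each ordered pair of grid points. If $i$ or $j$ is off the grid, then $O_{ij}=0=O_i\ox O_j$. This proves \eqref{eq:conn}.

Now let $i$ be a grid point and $j$ a detector copy. With the other copies in $\ket\Phi$, the event that the detector does not fire has effective operator $e$ on copy $j$. So $O_{i|j}=bF_\theta\ox(2I-e)$. The contribution of $i$ to $\Delta_3$ is therefore
\[
(m_*-1)\,bF_\theta\ox(e-I)+(m_*-1)\,bF_\theta\ox(I-e)=0 .
\]
For $i$ off the grid, $O_i$ and $O_{i|j}$ vanish. Hence $\Delta_3=0$. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:flip}}

Alice and Bob measure $\Z$ on every qubit and obtain $y^A,y^B\in\{0,1\}^\ell$. Each sends the four integers $\sum_jj^ty_j$, $t=0,1,2,3$, using $O(\log\ell)$ bits.

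Eve looks for a vector $x\in\{0,\pm1\}^\ell$, with at most two nonzero entries, that has the same four sums as $y^B-y^A$. There is at most one, since the difference of two candidates has at most four nonzero entries and a Vandermonde matrix is invertible. If she finds one, she outputs independent signs with means $\gamma x_j$. Otherwise she outputs fair signs.

If all copies other than $i,j$ are in $\ket\Phi$, then $y^B-y^A$ is supported on $\{i,j\}$ and equals $x$. Since $y^B_i-y^A_i$ is the measured value of $G$ on copy $i$, the stated moment operators follow. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:corr}}

Measure each qubit along a uniformly random Pauli axis, and report the axis and the sign. This is a six-outcome POVM. To the identity on a qubit assign the function $1$. To a Pauli operator assign three times the reported sign if its axis was chosen, and $0$ otherwise. Extend this assignment multiplicatively over qubits, and then linearly. Each Hermitian operator $H$ thus receives a real function $f_H$ of the outcomes whose operator-valued expectation is $H$. Note that $|f_O|\le3\eta<1/3$.

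For (a), Eve outputs a sign with mean $f_{O+E}$. For (b), she draws one fair sign $s$ and then outputs independent signs, each with mean $f_{O+sE}$ evaluated on its own copy. This gives $O_i=O$, $O_{ij}=O\ox O+E\ox E$ and $O_{i|j}=O\ox I$.

For (c), let $Q'$ be $Q$ with the copies exchanged. Eve outputs $(u,u')$ with probability
\[
\tfrac14\big(1+u\,f_{O\ox I+Q/2}+u'f_{I\ox O+Q'/2}+uu'f_{O\ox O+K/2}\big).
\]
The hypothesis on $Q$ gives $O_1=O_2=O$, and so the defects are $(0,K,Q)$.

When $E$, $K$ and $Q$ vanish, all of Eve's probabilities are at least $1/9$ in (c), and at least $1/3$ for each sign in (a) and (b). They therefore remain nonnegative for a small enough $\epsilon_0$, which does not depend on $\ell$ or $\delta$. \hfill$\square$

\section{Proof of Proposition \ref{prop:old}}\label{app:prop}

Let $\{\Lambda^A_x\}$ and $\{\Lambda^B_y\}$ be the local POVMs. Write the elements of $M_\eta^{\ox m}$ as $\Gamma_u\ox I$, with $u\in\{\pm1\}^m$.

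1) Take the normalized partial trace of the decomposition over $B^m$. This shows that $\{\Gamma_u\}$ is a stochastic processing of $\{\Lambda^A_x\}$. Hence $I(W_1;R^mB^m)\ge m\kappa_\eta$. Also $I(W_2;R^mA^m)\ge I(W_1;W_2)$ by data processing.

2) The function $\varphi(t)=t\log t$ is operator convex. Put $E_w=\sum_x\Lambda^A_x\ox\Lambda^B_{w-x}$ and $p_w=\Tr[\rho_\delta^{\ox m}E_w]$, and discard any $w$ with $E_w=0$. The operator Jensen inequality gives
\[
\sum_w\varphi(E_w)\le\sum_{w,x}\Lambda^A_x\ox\varphi(\Lambda^B_{w-x})=I\ox\sum_y\varphi(\Lambda^B_y).
\]
Bob's marginal is maximally mixed, so $S(W_2|R^mA^m)=-2^{-m}\sum_y\Tr\varphi(\Lambda^B_y)$. Therefore
\begin{align*}
S(W)-S(W_2|R^mA^m)&\ge\sum_wp_w\Tr\big[\rho_\delta^{\ox m}\varphi(E_w/p_w)\big]\\
&\ge\sum_u2^{-m}\Tr\big[\rho_\delta^{\ox m}\varphi(2^m\Gamma_u\ox I)\big]=m\kappa_\eta .
\end{align*}
The second inequality is again operator convexity, since $2^m\Gamma_u\ox I=\sum_wP(w|u)\,E_w/p_w$. \hfill$\square$

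\end{document}
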